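\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\lip}{\textup{Lip}}
\newcommand{\var}{\textup{Var}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Cc}{{\mathcal C}}

\begin{document}

\title{{\bf A short proof of the variance inequality\\
for interval maps\\ with an indifferent fixed point}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give an elementary and self-contained proof of the bound of Chazottes,
Collet, Redig and Verbitskiy on the variance of componentwise Lipschitz
observables of an intermittent interval map. We drive two backward orbits
by the same random numbers and write down a Lyapunov function for the pair.
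No induced map and no rate of mixing are needed. The argument covers the
optimal range $0\leq\alpha<1/2$ of the intermittency parameter.

\bigskip

\noindent {\bf key-words}: Devroye inequality, componentwise Lipschitz
observable, intermittency, coupling, Lyapunov function.
\end{abstract}

\tableofcontents

\section{Introduction}

A concentration inequality controls the fluctuations of a function of many
random variables through its sensitivity to each of them. In dynamics the
variables are the successive points of an orbit, and such an inequality gives
access to observables far more general than Birkhoff sums. A Gaussian bound
was found for uniformly expanding interval maps in \cite{cms}, and a variance
bound, known as the Devroye inequality, for Young towers with exponential
tails in \cite{ccs1}.

Chazottes, Collet, Redig and Verbitskiy \cite{ccrv} carried the variance bound
over to a polynomially mixing system, the map equal to
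$x+2^\alpha x^{1+\alpha}$ on $[0,1/2[$ and expanding on $[1/2,1]$, for
$0\leq\alpha<4-\sqrt{15}$. Their proof combines two telescopings,
Kantorovich--Rubinstein duality, Hu's decay of correlations \cite{hu} and
estimates on the atoms of an infinite Markov partition. The range
$\alpha<1/2$ was reached by Chazottes and Gou\"ezel \cite{cg}, who use Young
towers and renewal sequences of operators; see also Gou\"ezel and Melbourne
\cite{gm}. Korepanov and Lepp\"anen \cite{kl} gave another proof, valid for
nonstationary compositions, which rests on the first return map and on sharp
tail bounds for a regenerative decomposition of measures. These three papers
also obtain optimal higher moments, which we do not consider.

Our purpose is to show that the variance inequality follows from two
inequalities about a single step of the backward Markov chain. The first is a
distortion bound: for an explicit distance $d$, the function $f=1-e^{-d}$
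decreases on average along two coupled backward orbits, even conditionally on
the move of one of them. The second is a drift bound: an explicit function
$V$, of order $x^{-\beta}$, decreases on average near the fixed point, for
$\beta>\alpha$. Together they imply that
$$
\Phi(x,y)=f(x,y)\,\big(B+V(x)+V(y)\big),
$$
with $B$ a large constant, loses at least $|x-y|/2$ on average at each step.
Hence $2\Phi$ bounds the expected sum of the distances between the two
orbits. One martingale decomposition then gives the theorem, provided that
$x^{-\beta}$ is square integrable. We thus need $\alpha<\beta<1/2$ and nothing
more. In particular we never estimate a return time or a speed of convergence.

Several ingredients are borrowed. Coupling of backward orbits was used for
uniformly expanding maps in \cite{bgr,collet}, and the lack of an explicit
coupling in the intermittent case is pointed out in \cite{ccrv}. Kloeckner
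\cite{klo} couples backward orbits of intermittent maps without inducing, but
for potentials that exclude the absolutely continuous measure. The martingale
step (Lemma \ref{tele}) is, up to details, Theorem 5.1 of Chazottes and Redig
\cite{cr}. Multiplying a bounded distance by a Lyapunov function is the idea of
the weak Harris theorem of Hairer, Mattingly and Scheutzow \cite{hms}; see
\cite{but,dfm} for subgeometric versions, and \cite{egz} for products of the
same shape as $\Phi$. Our contribution is to make this scheme work in one step
for the intermittent map (Lemmas \ref{dist}--\ref{time}). None of the works
just cited is needed to check the proof.

Section \ref{defs} describes the map. The theorem is stated in Section
\ref{main}, illustrated in Section \ref{appl} and proved in Section
\ref{proof}. The classical facts we use about the invariant density are
reproved in the appendix.

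\section{The map and its properties}\label{defs}

\subsection{The map and its inverse branches}

Fix $\alpha\in[0,1/2[$. As in \cite{ccrv}, the map $T$ of $[0,1]$ has two full
branches. The first is
$$
T(x)=x+2^\alpha x^{1+\alpha},\qquad x\in[0,1/2[.
$$
The second sends $[1/2,1]$ onto $[0,1]$, with either orientation, and
satisfies $|T'|>1$ and $\sup|T''|<\infty$. Let $g_0:[0,1]\to[0,1/2]$ and
$g_1:[0,1]\to[1/2,1]$ be the inverse branches. Then $\lambda:=\max|g_1'|<1$
and $\log|g_1'|$ is Lipschitz.

From now on $x,y\in\,]0,1]$. The letters $c,C$ stand for positive constants
that depend only on $T$ and may change from line to line, and $u\asymp v$
means $cv\leq u\leq Cv$. Bounds on derivatives of locally Lipschitz functions
are meant almost everywhere.

Put $t=(2g_0(x))^\alpha$. Then
$$
x=(1+t)\,g_0(x),\qquad g_0'(x)=\frac1{1+(1+\alpha)t},\qquad x^\alpha\leq t\leq1 .
$$
These formulas give
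\begin{equation}\label{elem}
\tfrac x2\leq g_0(x)\leq x,\quad x-g_0(x)\asymp x^{1+\alpha},\quad
g_0'\geq\tfrac13,\quad |(\log g_0')'(x)|\leq C\alpha x^{\alpha-1},
\end{equation}
and, for $0\leq s\leq1$, since $(1+t)^s\leq1+st$,
\begin{equation}\label{gain}
\Big(\frac{x}{g_0(x)}\Big)^{s}g_0'(x)\leq\frac{1+st}{1+(1+\alpha)t}
\leq1-\frac{1+\alpha-s}{3}\,x^\alpha .
\end{equation}

\subsection{An adapted weight}

We measure lengths with the weight
$$
w(x)=b+\frac{\alpha}{x},\qquad\text{where } b=\frac1{1-\lambda}\geq1 .
$$
Set $\theta_0(x)=x^\alpha$ and $\theta_1(x)=1$. With respect to $w$, the branch
$g_i$ contracts at rate at least $c\theta_i$ and distorts at rate at most
$C\theta_i$.

\begin{lemma}\label{weight}
For $i=0,1$,
$$
(w\circ g_i)\,|g_i'|\leq(1-c\theta_i)\,w
\qquad\text{and}\qquad
\big|(\log|g_i'|)'\big|\leq C\theta_i\,w .
$$
\end{lemma}

\begin{proof}
By \eqref{gain} with $s=0$ and $s=1$,
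$$
w(g_0x)\,g_0'(x)\leq b\Big(1-\frac{x^\alpha}3\Big)
+\frac\alpha x\Big(1-\frac{\alpha x^\alpha}3\Big).
$$
This is the first bound for $i=0$, with $c=\alpha/3$ if $\alpha>0$ and $c=1/3$
if $\alpha=0$. For $i=1$, note that
$w(g_1x)|g_1'(x)|\leq\lambda(b+1)=b-(1-\lambda)$, while $w\geq b$. The second
bound follows from \eqref{elem} and $w\geq\alpha/x$ for $i=0$, and from
$w\geq1$ for $i=1$.
\end{proof}

\subsection{The invariant measure}

The next lemma is classical (see \cite{lsv,hu}) and is proved in the appendix.

\begin{lemma}\label{dens}
The map $T$ preserves a probability measure $d\mu=h\,dx$ whose density is
locally Lipschitz on $]0,1]$ and satisfies
$$
h=\sum_{i=0,1}(h\circ g_i)\,|g_i'|,\qquad h(x)\asymp x^{-\alpha},\qquad
|(\log h)'|\leq Cw .
$$
\end{lemma}

It is well known that $T$ has no other absolutely continuous invariant
probability measure. This is also recovered in Subsection \ref{birk}.

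\section{Variance inequality}\label{main}

For $K:[0,1]^n\to\R$, let $\lip_j(K)$ be the smallest constant $L$ such that
$|K(z)-K(\hat z)|\leq L|z_j-\hat z_j|$ whenever $z$ and $\hat z$ differ only in
their $j$-th coordinate. We call $K$ componentwise Lipschitz when these $n$
constants are finite. As in \cite{ccrv}, we write
$T_0^{n-1}(x)=(x,Tx,\ldots,T^{n-1}x)$.

\begin{theorem}\label{devroye}
Let $\alpha\in[0,1/2[$ and let $T$ be as in Section \ref{defs}. There is a
constant $D$ such that, for every $n\geq1$ and every componentwise Lipschitz
$K:[0,1]^n\to\R$,
\begin{equation}\label{dev}
\int\Big(K\circ T_0^{n-1}-\int K\circ T_0^{n-1}\,d\mu\Big)^2d\mu
\leq D\sum_{j=1}^n\lip_j(K)^2 .
\end{equation}
\end{theorem}

Since $4-\sqrt{15}<1/2$, this contains Theorem 3.1 of \cite{ccrv}. Chebyshev's
inequality turns it into a deviation bound.

\begin{corollary}
In the same setting, for every $r>0$,
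$$
\mu\Big(\Big|K\circ T_0^{n-1}-\int K\circ T_0^{n-1}\,d\mu\Big|\geq r\Big)
\leq\frac{D}{r^2}\sum_{j=1}^n\lip_j(K)^2 .
$$
\end{corollary}

\begin{remark}
The range of $\alpha$ cannot be enlarged. Take $2x-1$ as second branch and a
Lipschitz function $v$ with $\int v\,d\mu=0\neq v(0)$. By \cite{gou}, its
Birkhoff sums have a nondegenerate limit law after division by
$\sqrt{n\log n}$ if $\alpha=1/2$, and by $n^\alpha$ if $1/2<\alpha<1$. Their
variance is therefore not $O(n)$.
\end{remark}

\section{Some applications}\label{appl}

Statistical consequences of \eqref{dev} are developed in \cite{ccs2,ccrv}. We
recall two immediate ones. Neither is used in Section \ref{proof}.

\subsection{Birkhoff averages}\label{birk}

If $v$ is Lipschitz, the variance of $\frac1n\sum_{j<n}v\circ T^j$ is at most
$D\,\lip(v)^2/n$. Lipschitz functions being dense in $L^2(\mu)$, the measure
$\mu$ is ergodic. As $h>0$, every absolutely continuous invariant probability
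measure is absolutely continuous with respect to $\mu$, hence equal to it.

\subsection{Empirical measure}

Let $K(z_1,\ldots,z_n)$ be the Kantorovich distance from
$\frac1n\sum_j\delta_{z_j}$ to $\mu$. Then $\lip_j(K)\leq1/n$, so the distance
from the empirical measure of an orbit to $\mu$ has variance at most $D/n$.

\section{Proof of Theorem \ref{devroye}}\label{proof}

\subsection{The backward chain and its coupling}

By Lemma \ref{dens}, the positive functions
$$
p_i(x)=\frac{h(g_ix)\,|g_i'(x)|}{h(x)},\qquad i=0,1,
$$
add up to one. Together with \eqref{elem}, the same lemma gives
\begin{equation}\label{prob}
p_0\geq c,\qquad p_1h\asymp1,\qquad p_1(x)\asymp x^\alpha .
\end{equation}
Take independent uniform random variables $U_1,U_2,\ldots$ in $[0,1]$ and
define, for all starting points at once,
$$
Y_0^x=x,\qquad
Y_{k+1}^x=\begin{cases}
g_1(Y_k^x)&\text{if } U_{k+1}\leq p_1(Y_k^x),\\
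g_0(Y_k^x)&\text{otherwise.}
\end{cases}
$$
Each $(Y_k^x)_k$ is a Markov chain on $]0,1]$ with transition operator
$Pu=\sum_ip_i\cdot(u\circ g_i)$. The pair $(Y_k^x,Y_k^y)_k$ is also a Markov
chain. From $(x,y)$, both of its components use the branch $g_i$ with
probability $\min(p_i(x),p_i(y))$.

Let $(Y_k)$ be the chain started from a point of law $\mu$, independent of the
$U_k$. A change of variables gives $\int Pu\,d\mu=\int u\,d\mu$, so every $Y_k$
has law $\mu$. Moreover $T(Y_{k+1})=Y_k$ almost surely. Hence, for every $m$,
\begin{equation}\label{rev}
(Y_{m+n-1},\ldots,Y_{m+1},Y_m)\ \text{ has the law of }\ T_0^{n-1}\
\text{ under }\mu .
\end{equation}
The quantity to be estimated is
$$
\tau(x,y)=\sum_{k\geq0}a_k(x,y),\qquad\text{where}\quad
a_k(x,y)=\E\,|Y_k^x-Y_k^y| .
$$

\subsection{Telescoping}

\begin{lemma}[cf.\ \cite{cr}]\label{tele}
If $\tau$ is finite everywhere, then \eqref{dev} holds with
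$$
D=\int\tau(g_0x,g_1x)^2\,p_1(x)\,d\mu(x).
$$
\end{lemma}

\begin{proof}
Fix $m\geq1$, and put $N=m+n-1$ and $Z=K(Y_N,\ldots,Y_m)$. By \eqref{rev}, the
left side of \eqref{dev} equals $\var Z$. Let $\ell_j=\lip_{N+1-j}(K)$ for
$m\leq j\leq N$, and $\ell_j=0$ otherwise.

By the Markov property, $\E(Z\,|\,Y_0,\ldots,Y_j)=Z_j(Y_0,\ldots,Y_j)$, where
$Z_j(y_0,\ldots,y_j)$ is the mean of $Z$ along the path
$y_0,\ldots,y_j,Y_1^{y_j},Y_2^{y_j},\ldots$ Comparing two such paths coordinate
by coordinate, we get
$$
|Z_j(y_0,\ldots,y_{j-1},x)-Z_j(y_0,\ldots,y_{j-1},y)|
\leq R_j(x,y):=\sum_{k\geq0}\ell_{j+k}\,a_k(x,y).
$$
Given $Y_0,\ldots,Y_{j-1}$, with $Y_{j-1}=x$, the variable $Z_j$ takes two
values, with probabilities $p_0(x)$ and $p_1(x)$. Its conditional variance is
thus at most $p_1(x)R_j(g_0x,g_1x)^2$. Martingale increments are orthogonal, so
$$
\var Z\leq\var Z_0(Y_0)+\int\sum_{j=1}^NR_j(g_0x,g_1x)^2\,p_1(x)\,d\mu(x).
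$$
By the Cauchy--Schwarz inequality,
$$
\sum_jR_j^2\leq\tau\sum_j\sum_ka_k\,\ell_{j+k}^2
\leq\tau^2\sum_{j=1}^n\lip_j(K)^2 .
$$
It remains to let $m\to\infty$. We have
$\var Z_0(Y_0)\leq\int R_0(x,1)^2\,d\mu(x)$, and
$R_0\leq(a_m+\cdots+a_{m+n-1})\max_j\lip_j(K)$. Since $a_k\leq1$, and $a_k\to0$
pointwise because $\tau$ is finite, this integral tends to zero by dominated
convergence.
\end{proof}

\subsection{Distortion and drift estimates}

For a constant $A\geq1$, chosen in the next lemma, define
$$
d(x,y)=A\,\Big|\int_x^yw(\xi)\,d\xi\Big|,\qquad f(x,y)=1-e^{-d(x,y)} .
$$
Since $d(x,y)\geq|x-y|$ and $|x-y|\leq1$, we have
\begin{equation}\label{comp}
\tfrac12|x-y|\leq f(x,y)\leq d(x,y).
\end{equation}

\begin{lemma}\label{dist}
If $A$ is large enough, then for every function $u\geq0$ on $]0,1]$ and all
$x,y$,
$$
\E\big[f(Y_1^x,Y_1^y)\,u(Y_1^x)\big]
\leq f(x,y)\,Pu(x)-e^{-d(x,y)}\,p_1(x)\,u(g_1x)\,|x-y| .
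$$
\end{lemma}

\begin{proof}
Lemmas \ref{weight} and \ref{dens} give $|(\log p_1)'|\leq Cw$. From
$p_0=1-p_1$ and \eqref{prob} we deduce
$$
|(\log p_0)'|=\frac{p_1}{p_0}\,|(\log p_1)'|\leq Cx^\alpha w .
$$
Thus $|(\log p_i)'|\leq C\theta_iw$ for both values of $i$. By Lemma
\ref{weight}, once $Ac\geq C+1$,
$$
|(\log p_i)'|+A\,(w\circ g_i)\,|g_i'|\leq Aw-\theta_iw\leq Aw-i,
\qquad i=0,1 .
$$
Integrating between $x$ and $y$ yields
$$
|\log p_i(x)-\log p_i(y)|+d(g_ix,g_iy)\leq d(x,y)-i\,|x-y| ,
$$
and taking exponentials,
$$
\min\big(p_i(x),p_i(y)\big)\,e^{-d(g_ix,g_iy)}
\geq p_i(x)\,e^{-d(x,y)}\,\big(1+i\,|x-y|\big).
$$
Keeping only the events on which the two chains use the same branch, we obtain
$$
\E\big[e^{-d(Y_1^x,Y_1^y)}\,u(Y_1^x)\big]
\geq e^{-d(x,y)}\big(Pu(x)+p_1(x)\,u(g_1x)\,|x-y|\big).
$$
Subtract this from $\E\,u(Y_1^x)=Pu(x)$.
\end{proof}

We fix such an $A$. We also fix $\beta$ with $\alpha<\beta<1/2$, say the
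midpoint, and set
$$
V(x)=\frac{x^{-\alpha-\beta}}{h(x)}\asymp x^{-\beta}.
$$

\begin{lemma}\label{drift}
The function $\Delta=V-PV$ is bounded from below, and $\Delta(x)\to+\infty$ as
$x\to0$.
\end{lemma}

\begin{proof}
Use \eqref{gain} with $s=\alpha+\beta<1$, together with $g_1\geq1/2$:
$$
h(x)\,PV(x)=\frac{g_0'(x)}{g_0(x)^s}+\frac{|g_1'(x)|}{g_1(x)^s}
\leq x^{-s}(1-cx^\alpha)+2=h(x)V(x)-cx^{-\beta}+2 .
$$
As $h(x)\asymp x^{-\alpha}$, it follows that
$\Delta(x)\geq cx^{\alpha-\beta}-C$.
\end{proof}

\subsection{A Lyapunov function for the pair}

\begin{lemma}\label{time}
For all $x,y$, we have $\tau(x,y)\leq C\,(x^{-\beta}+y^{-\beta})$.
\end{lemma}

\begin{proof}
Let $\Phi(x,y)=f(x,y)\big(B+V(x)+V(y)\big)$. We claim that, for a large enough
constant $B>0$,
\begin{equation}\label{lyap}
\Phi(x,y)-\E\,\Phi(Y_1^x,Y_1^y)\geq f(x,y)\qquad\text{for all }x,y .
\end{equation}
Apply Lemma \ref{dist} three times: with $u=B$, with $u=V$, and with $u=V$
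after exchanging $x$ and $y$. Dropping the negative term in the last two cases
and adding, we see that the left side of \eqref{lyap} is at least
$$
f(x,y)\big(\Delta(x)+\Delta(y)\big)+B\,e^{-d(x,y)}\,p_1(x)\,|x-y| .
$$
By Lemma \ref{drift} there is $\varepsilon>0$ such that
$\Delta(x)+\Delta(y)\geq1$ whenever $\min(x,y)<\varepsilon$. For such pairs
\eqref{lyap} holds whatever $B$ is. On $[\varepsilon,1]$, the weight $w$ is
bounded and $p_1$ is bounded away from zero. So, by \eqref{comp}, there is
$\delta>0$ such that
$$
e^{-d(x,y)}\,p_1(x)\,|x-y|\geq\delta\,d(x,y)\geq\delta f(x,y)
\qquad\text{for }x,y\in[\varepsilon,1].
$$
Choosing $B$ with $B\delta+2\inf\Delta\geq1$ proves the claim.

Now evaluate \eqref{lyap} at $(Y_k^x,Y_k^y)$, take expectations (they are
finite sums) and add over $k$. The left sides telescope and $\Phi\geq0$, so by
\eqref{comp}
$$
\tfrac12\,\tau(x,y)\leq\sum_{k\geq0}\E f(Y_k^x,Y_k^y)
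\leq\Phi(x,y)\leq B+V(x)+V(y).
$$
Since $V(x)\asymp x^{-\beta}\geq1$, this is the stated bound.
\end{proof}

\subsection{End of the proof}

By Lemma \ref{time}, $\tau$ is finite, so Lemma \ref{tele} applies. Since
$g_0(x)\geq x/2$, $g_1(x)\geq1/2$ and $p_1h\leq C$, its constant satisfies
$$
D=\int_0^1\tau(g_0x,g_1x)^2\,p_1(x)\,h(x)\,dx
\leq C\int_0^1x^{-2\beta}\,dx<\infty ,
$$
because $\beta<1/2$. This proves Theorem \ref{devroye}. \qed

\begin{remark}
As in \cite{ccrv}, the explicit formula for $T$ is only a convenience. Let
$0<\alpha<1/2$, and let $T$ have finitely many full branches, with inverses
$g_0,\ldots,g_r$ and $g_0(0)=0$. Suppose that each branch is $C^2$ with
$|T'|>1$ on its closed domain, except at the point $0$, near which
$T'(x)-1\sim a(1+\alpha)x^\alpha$ for some $a>0$ and $T''(x)=O(x^{\alpha-1})$.
The proof needs the following changes.

The bounds \eqref{elem} hold with other constants. The left side of
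\eqref{gain} equals $1-a(1+\alpha-s+o(1))x^\alpha$, which suffices near $0$.
Away from $0$, one treats $g_0$ like $g_1$ in Lemmas \ref{weight} and
\ref{drift}, with a larger $b$. All $g_i$ with $i\geq1$ are treated like $g_1$,
here and in the appendix, and the gain $|x-y|$ in Lemma \ref{dist} is kept
only for $i=1$. One couples the two branch choices maximally, so that both
equal $i$ with probability $\min(p_i(x),p_i(y))$. Finally, the conditional
variance in Lemma \ref{tele} is bounded by
$\sum_{i\geq1}p_i(x)R_j(g_0x,g_ix)^2$.
\end{remark}

\section*{Appendix}

We prove Lemma \ref{dens} by the usual invariant cone method (compare
\cite{lsv,hu}). Let $\Lc\rho=\sum_i(\rho\circ g_i)|g_i'|$ be the density of the
image of $\rho\,dx$ under $T$. Let $\Cc$ be the convex cone of positive,
locally Lipschitz functions on $]0,1]$ with $|\rho'|\leq A_0w\rho$. For
$\rho\in\Cc$, Lemma \ref{weight} bounds the modulus of the logarithmic
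derivative of $(\rho\circ g_i)|g_i'|$ by $A_0(1-c\theta_i)w+C\theta_iw$. We fix
$A_0=C/c$, so that $\Lc\Cc\subset\Cc$. The probability densities
$$
\rho_n=\frac1n\sum_{k=0}^{n-1}\Lc^k1
$$
then belong to $\Cc$, and $\rho_n-\Lc\rho_n=(1-\Lc^n1)/n\leq1$.

Since $\int_{x/2}^xw\leq b+1$, every $\rho\in\Cc$ satisfies
$\rho(y)\asymp\rho(x)$ for $y\in[x/2,x]$. In particular $\rho_n\leq C$ on
$[1/2,1]$. By \eqref{elem} and the definition of $\Lc$, we also have, for
integrable $\rho\in\Cc$,
\begin{equation}\label{flux}
x^{1+\alpha}\rho(x)\asymp\int_{g_0(x)}^x\rho
=\int_{g_1([0,x])}\rho+\int_0^x(\rho-\Lc\rho).
\end{equation}
For $\rho=\rho_n$ the right side is at most $Cx$. Hence
$\rho_n(x)\leq Cx^{-\alpha}$, uniformly in $n$.

By the Arzel\`a--Ascoli theorem and dominated convergence, a subsequence of
$(\rho_n)$ converges, locally uniformly on $]0,1]$ and in $L^1$, to a
probability density $h$ with $h(x)\leq Cx^{-\alpha}$. The inequality
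$\rho_n(x)\leq\rho_n(y)\exp\big(A_0|\int_x^yw|\big)$ passes to the limit, so $h$
is positive and belongs to $\Cc$. From $\|\rho_n-\Lc\rho_n\|_{L^1}\leq2/n$ we
get $\Lc h=h$ almost everywhere, hence everywhere on $]0,1]$ by continuity.
Finally, $h$ is bounded away from zero on $[1/2,1]$, so for $\rho=h$ the right
side of \eqref{flux} is at least $cx$. This gives $h(x)\geq cx^{-\alpha}$. \qed

\end{document}
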